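\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sdc}{\sigma_{DC}}
\newcommand{\rdc}{\rho_{DC}}
\newcommand{\cL}{{\cal L}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\title{Drude poles beyond weak momentum relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the optical conductivity of holographic metals in which momentum is relaxed by shift symmetric scalar fields, without assuming that the relaxation is slow. For the square root Lagrangian we obtain the conductivity in closed form at all frequencies, to second order in the charge density. At arbitrary density, and for a general class of Lagrangians, we prove that the conductivity has a pole at $\omega=-i\Gamma$ with $0<\Gamma<2\pi T$ whenever the DC resistivity increases with temperature at fixed density. The constant $2\pi$ is optimal. At low temperature the slope of the linear resistivity determines both the distance of the pole from this bound and the $\omega/T$ dependence of the conductivity.
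\end{abstract}

\section{Introduction}

A metal at finite density has a finite conductivity only if its momentum can relax. In holography the simplest way to arrange this is to give the graviton a mass \cite{Vegh}, or to switch on shift symmetric scalar fields which are linear in the spatial coordinates \cite{AW}. The black branes remain homogeneous and their DC conductivities are fixed by data at the horizon \cite{BT,AW,DG,BP}; see \cite{review} for a review.

Taylor and Woodhead \cite{TW} introduced scalar fields with the square root Lagrangian $\sqrt{(\partial\phi)^2}$. In three boundary dimensions they found
\be
\sdc=1+\frac{q^2z_0^2}{\alpha/z_0+2\beta}, \label{TWdc}
\ee
where $q$ is the charge density, $z_0$ is the position of the horizon, and $\alpha$ and $\beta$ measure the square root and massless scalar profiles. The resistivity is linear in temperature at low temperature. At finite frequency they showed that $\Re\sigma\sim\omega^0$ near extremality, and otherwise proceeded numerically. They observed minima in the optical conductivity, and found that a Drude fit needs a complex relaxation time, which they interpreted as oscillation of the momentum.

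The frequency dependence is still much less well understood than the DC limit. When relaxation is weak there is a Drude pole \cite{Davison,Lucas}, and for massless scalars the first corrections to it are known \cite{DaG2,Blake}. Analytic results at stronger relaxation exist for special neutral black branes \cite{DaG1,RZ}, in an expansion in the inverse dimension \cite{AGW}, and at zero temperature and low frequency for $\alpha=0$ \cite{Davison}. At zero density the Drude pole of the massless scalar model eventually collides with another pole and leaves the imaginary axis \cite{DaG1}. At finite density, however, Withers \cite{Withers} observed numerically that a purely damped mode survives at strong relaxation. Much of this work uses a decoupling of the fluctuation equations which is special to massless scalars.

A related question is how fast currents can decay. It has been conjectured that the slowest non-hydrodynamic decay rate of a thermal state is bounded by a multiple of the temperature. Qi, Milekhin and Delacr\'etaz \cite{QMD}, who proved a Planckian bound on the onset of hydrodynamics, leave this conjecture open; see \cite{Hod} for an earlier proposal for black holes.

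In this paper we obtain results on $\sigma(\omega)$ which hold for any strength of momentum relaxation. The first concerns the square root model, $\beta=0$. We show that \eqref{TWdc} extends to all frequencies as
\be
\sigma(\omega)=1+\frac{q^2}{\alpha/3-i\omega}\int_0^{z_0}dz\,z^2e^{2i\omega r(z)}+O(q^4), \label{res1}
\ee
where $r$ is the tortoise coordinate. To leading order in $q$ the momentum does not oscillate. It obeys the Drude equation with the real rate $\alpha/3$, for all $\omega$ and all $\alpha/T$.

Our main result holds at any non-zero density, for a general class of Lagrangians with one scalar for each spatial direction. Writing $\rho=1/\sigma$, we prove that
\be
\left.\frac{\partial\rdc}{\partial T}\right|_q>0\quad\Longrightarrow\quad
\sigma(\omega)\ \text{has a pole at}\ \omega=-i\Gamma,\quad 0<\Gamma<2\pi T. \label{res2}
\ee
The hypothesis always holds for square root and massless scalars. This proves the existence of the mode seen in \cite{Withers}, and establishes the conjecture above for these metals. In the square root model the pole is simple and has positive weight, and $\Gamma<\min(\alpha/3,2\pi T)$, with equality approached as $q\to0$.

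Finally we consider low temperatures, where $\rdc=\rho_0+AT+O(T^2)$ at fixed density. For $A>0$ we show that
\be
\frac{\Gamma}{2\pi T}=1-\frac{AT}{\rho_0}+O(T^2\log T),\qquad
\Re\rho(\omega)=\rho_0+\frac{A\omega}{2}\coth\frac{\omega}{2T}+o(T), \label{res3}
\ee
the second relation holding at fixed real $\omega/T$. Neither contains any parameter beyond the DC resistivity.

\bigskip

The paper is organised as follows. In section \ref{sec:two} we set up the models and their fluctuation equations. In section \ref{sec:three} we derive \eqref{res1}, in section \ref{sec:four} we prove \eqref{res2} and in section \ref{sec:five} we derive \eqref{res3}. Section \ref{sec:six} treats several independent families of scalars, higher dimensions and dilatonic models, and section \ref{sec:seven} contains our conclusions. Two technical proofs are given in the appendices.

\section{Homogeneous models of momentum relaxation} \label{sec:two}

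We set $16\pi G=1$ and consider the action
\be
S=\int d^4x\sqrt{-g}\Big(R+6-\frac14{\cal F}^2-\sum_{I=1}^2\cL(X_I)\Big),\qquad X_I=(\partial\phi_I)^2. \label{action}
\ee
We assume that $\cL$ is analytic for $X>0$, with $\cL'>0$. We also assume that as $X\to0$ the function $\cL$ and its first two derivatives are asymptotic to those of a multiple of $X^m$, with $\frac12\le m\le1$. (For $m=1$ we mean that $X\cL''\to0$.)

The black brane solutions are \cite{TW}
\be
ds^2=\frac1{z^2}\Big(-Fdt^2+\frac{dz^2}{F}+dx\cdot dx\Big),\qquad A_t=q(z_0-z),\qquad \phi_I=c\,x^I,
\ee
where $c>0$, $F(z_0)=0$ and
\be
zF'-3F+3=\cL(c^2z^2)+\frac14q^2z^4. \label{Feq}
\ee
The temperature is given by $4\pi Tz_0=3-\cL(c^2z_0^2)-q^2z_0^4/4$. At fixed $q\ne0$ it decreases monotonically with $z_0$ and vanishes at an extremal value $z_e$. We always take $T>0$, and write $\lambda=2\pi T$.

The fluctuations depend on the background through
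\be
M=2c^2\cL'(c^2z^2),\qquad W=\frac{q^2z^2}{M},\qquad K=q^2z^2F,\qquad r=\int_0^z\frac{dz}{F}.
\ee
Primes on these functions denote $z$ derivatives and dots denote $r$ derivatives. Near the boundary $W\sim z^n$ and $W'\sim z^{n-1}$, with $n=4-2m\in[2,3]$. Near the horizon $z_0-z$ is an analytic function of $e^{-2\lambda r}$ with a simple zero.

For $\cL=a_{1/2}\sqrt X+a_1X$ one has $M=\alpha/z+2\beta$, with $\alpha=a_{1/2}c$ and $\beta=a_1c^2$ non-negative. We call the case $\beta=0$ the square root model. The version in which the two terms involve independent scalar fields is discussed in section \ref{sec:six}.

\subsection{Linearised perturbations}

Consider homogeneous perturbations along one spatial direction $x$. Let $dx\to dx+{\cal A}$ in the metric, where ${\cal A}$ is a one-form in the $(t,r)$ plane, and let $\delta A_x=a$. The combination $V={\cal A}-d\,\delta\phi_x/c$ is gauge invariant, and $X_x=c^2(z^2+V^2)$. Kaluza-Klein reduction of \eqref{action} along $x$ gives the quadratic Lagrangian
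\be
L=\frac{h^2}{2z^2F}+\frac{M}{2z^2}(V_t^2-V_r^2)+\frac12\big((\partial_ta)^2-\dot a^2\big)-qah,\qquad h=\dot V_t-\partial_tV_r. \label{L2}
\ee
We define a field $b$ by $h=qz^2F(a-b)$. The equations for $V$ then read
\be
qV_t=-W\dot b,\qquad qV_r=-W\partial_tb. \label{Vb}
\ee
Take all fields proportional to $e^{-i\omega t}$ and write $\gamma=i\omega$, so that real positive $\gamma$ is a decay rate. The Maxwell equation and the result of substituting \eqref{Vb} into $h$ are
\be
\ddot a-\gamma^2a=K(a-b),\qquad \partial_r(W\dot b)-\gamma^2Wb=K(b-a). \label{eom}
\ee
Up to the normalisation of $b$, these are the equations of \cite{TW} when $M=\alpha/z+2\beta$. We will also write them as
\be
\partial_r(Z\dot y)-\gamma^2Zy=K\,e\,(e\cdot y),\qquad y=(a,b),\quad Z={\rm diag}(1,W),\quad e=(1,-1). \label{vec}
\ee

At the boundary there are two possibilities. Either $b$ is bounded and $W\dot b\to0$, or $b\sim z^{1-n}$ and $W\dot b$ has a non-zero limit. By \eqref{Vb} this limit is the gauge invariant source for the metric and scalar, so we impose the first behaviour.

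At the horizon we impose ingoing conditions: $y=e^{\gamma r}\chi$, with $\chi=(u,v)$ analytic at $z_0$. In these variables
\be
\ddot u+2\gamma\dot u=K(u-v),\qquad \partial_r(W\dot v)+2\gamma W\dot v=K(v-u)-\gamma\dot Wv. \label{ing}
\ee
The coefficient of $e^{-2k\lambda r}$ in $\chi$ is found from the preceding ones by dividing by $4k\lambda(k\lambda-\gamma)$. Hence for $\Re\gamma<\lambda$ there is exactly one ingoing solution for each value of $\chi(z_0)$, and it is analytic in $\gamma$. The conductivity is $\sigma=\dot a(0)/(\gamma a(0))$, and a quasinormal mode is a non-zero solution with $a(0)=0$.

\subsection{The conductivity as a bulk integral}

Adding the two equations \eqref{eom} gives
\be
\partial_r\Big[e^{\gamma r}\big(\dot a-\gamma a+W(\dot b-\gamma b)\big)\Big]=-\gamma e^{\gamma r}\dot Wb.
\ee
The bracket equals $e^{2\gamma r}(\dot u+W\dot v)$, which vanishes at the horizon for $\Re\gamma<\lambda$. Integrating, with $a(0)=1$, we find
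\be
\sigma(\omega)=1+\int_0^{z_0}dz\,W'e^{2i\omega r}v. \label{bulk}
\ee
At zero frequency the solution is $u=v=1$, and we recover the known result $\sdc=1+W(z_0)$ \cite{BT,TW,BP}.

At fixed $q$ the function $W(z)$ does not depend on the temperature. Therefore
\be
\left.\frac{\partial\rdc}{\partial T}\right|_q>0\quad\Longleftrightarrow\quad W'(z_0)>0, \label{metal}
\ee
and we call such a state metallic. Note that the temperature dependence in \cite{TW} was taken at fixed chemical potential instead. For $M=\alpha/z+2\beta$ every charged state is metallic in the sense of \eqref{metal}, including those with $\alpha=0$.

\section{The square root model at small density} \label{sec:three}

In the square root model $W=q^2z^3/\alpha$, and therefore
\be
K=\Gamma_0\dot W,\qquad \Gamma_0=\frac\alpha3. \label{special}
\ee
The two potential terms for $v$ in \eqref{ing} are thus proportional to each other, which happens for no other Lagrangian in our class. The equations become
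\begin{align}
(Fu')'+2\gamma u'&=q^2z^2(u-v), \label{sq1}\\
(z^3Fv')'+2\gamma z^3v'&=3z^2\big[(\Gamma_0-\gamma)v-\Gamma_0u\big]. \label{sq2}
\end{align}

\subsection{An exact relaxation rate}

For a neutral brane the metric and scalar perturbations are described by $qv$, held fixed as $q\to0$, and obey \eqref{sq2} with $u=0$. When $\gamma=\Gamma_0$ a constant solves this equation and satisfies both boundary conditions. Hence
\be
\omega=-\frac{i\alpha}{3}
\ee
is an exact quasinormal frequency at every temperature. This is the value given by the hydrodynamic formula of \cite{Davison} to leading order in $\alpha/T$. We see that it receives no corrections, and that the mode never leaves the imaginary axis, unlike its counterpart for massless scalars \cite{DaG1}.

\subsection{Optical conductivity}

Now switch on the source $u(0)=1$. At $q=0$ the equations \eqref{sq1} and \eqref{sq2} are solved at every frequency by the constants
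\be
u=1,\qquad v=\frac{\Gamma_0}{\Gamma_0-i\omega}. \label{const}
\ee

This solution is unique for $\Im\omega\ge0$. Indeed, the difference of two solutions has $a=0$, and multiplying the equation for $b$ by $\bar b$ gives
\be
\int_0^\ell dr\,\big(z^3|\dot b|^2+(\alpha z^2F-\omega^2z^3)|b|^2\big)=z^3\,\bar b\,\dot b\,\big|_{r=\ell}.
\ee
For real $\omega\ne0$ the imaginary part shows that $v(z_0)=0$, so $b=0$. For $\Im\omega>0$ or $\omega=0$ the right hand side vanishes as $\ell\to\infty$, and since $\omega^2$ is not real and positive we again get $b=0$.

At fixed $\alpha$ and $z_0$ the Frobenius solutions at the two ends are analytic in $q^2$, and uniqueness means that the determinant which matches them is non-zero at $q=0$. The corrections to \eqref{const} are therefore $O(q^2)$, uniformly in $z$. Substituting into \eqref{bulk} we obtain, for each $\omega$ with $\Im\omega\ge0$,
\be
\sigma(\omega)=1+\frac{q^2}{\Gamma_0-i\omega}\int_0^{z_0}dz\,z^2e^{2i\omega r(z)}+O(q^4). \label{closed}
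\ee
Here $r$ may be computed from the neutral blackening function $F=1-\alpha z/2-m_0z^3$. At $\omega=0$ the correction vanishes and we recover \eqref{TWdc}. When $m_0=0$, that is $\alpha=8\pi T$, the integral is elementary:
\be
\sigma(\omega)=1+\frac{\sdc-1}{1-i\omega/\Gamma_0}\,\prod_{k=1}^3\Big(1-\frac{i\omega}{2\pi kT}\Big)^{-1}+O(q^4).
\ee

\subsection{Comparison with the Drude model}

In the gauge ${\cal A}_r=0$ we have ${\cal A}_t'=qz^2(a-b)$. The momentum density $P=\langle T^{tx}\rangle$ is $-3$ times the coefficient of $z^3$ in ${\cal A}_t$ \cite{TW}, so $P=q(b-a)|_{z=0}$. The electric field is $E=i\omega a(0)$, and \eqref{const} gives
\be
(\Gamma_0-i\omega)P=qE+O(q^3).
\ee
This is the Drude equation, with a real and frequency independent rate. The conductivity nevertheless differs from $\sdc/(1-i\omega\tau)$, because of the constant term and the integral in \eqref{closed}. The failure of a Drude fit therefore does not imply that the momentum oscillates.

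Equation \eqref{closed} also accounts for a minimum in the optical conductivity. Integration by parts shows that the coefficient of $q^2$ is $O(|\omega|^{-2})$ in the upper half plane, where it is analytic. Its real part therefore integrates to zero along the real axis, which is a sum rule of the type discussed in \cite{GHK}. Since it is positive at $\omega=0$ and vanishes at infinity, it has a negative minimum at finite frequency for every $\alpha/T$.

\section{Drude poles at arbitrary density} \label{sec:four}

We now return to a general Lagrangian and to arbitrary $q\ne0$. The integral in \eqref{closed} diverges to $+\infty$ as $\gamma$ increases to $2\pi T$. We will show that beyond perturbation theory the same divergence forces a pole at a smaller value of $\gamma$.

\subsection{A variational principle}

For real $0\le\gamma<\lambda$, the equations \eqref{ing} are the Euler-Lagrange equations of
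\be
Q_\gamma[\chi]=\int_0^\infty dr\,e^{2\gamma r}\Big(\dot u^2+W\dot v^2+K(u-v)^2-\gamma\dot Wv^2\Big). \label{Q}
\ee
We call a real, locally absolutely continuous $\chi$ admissible if it is bounded, $u(0)=0$, and the derivative terms in \eqref{Q} are integrable. The other terms then converge because $K$ and $\dot W$ are $O(e^{-2\lambda r})$. In particular a quasinormal mode is admissible, even though $y$ grows exponentially. Integral identities in ingoing coordinates were used to study stability in \cite{HH}; the weight $e^{2\gamma r}$ is what gives a minimum principle here.

Let $\Gamma$ be the infimum of those $\gamma\in[0,\lambda)$ for which $\omega=-i\gamma$ is a quasinormal frequency, with $\Gamma=\lambda$ if there are none. In appendix \ref{app:a} we prove the following facts.
\begin{itemize}
\item[(i)] $\Gamma>0$, and $Q_\gamma\ge0$ on admissible functions for $0\le\gamma<\Gamma$.
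\item[(ii)] If $\Gamma<\lambda$ then $Q_\Gamma\ge0$, and there is a mode at $\gamma=\Gamma$, unique up to scale, on which $Q_\Gamma=0$. It can be chosen so that $u,v>0$ for $r>0$ and $j\equiv\dot a(0)>0$.
\item[(iii)] If $\Gamma<\lambda$ then $\sigma$ has a pole at $\omega=-i\Gamma$, and $\sigma(-i\gamma)\to+\infty$ as $\gamma\uparrow\Gamma$. If the quantity
\be
{\cal N}=\int_0^\infty dr\,e^{2\Gamma r}\,\partial_r(u^2+Wv^2) \label{norm}
\ee
is non-zero on the mode, the pole is simple and $\sigma=j^2/\big(\Gamma{\cal N}(\Gamma-i\omega)\big)+O(1)$ near it.
\end{itemize}

\subsection{The Planckian bound}

Take the trial function $u=v=1-e^{-2\gamma r}$. The term involving $K$ vanishes, and the derivative terms give
\be
4\gamma^2\int_0^\infty dr\,(1+W)e^{-2\gamma r}=2\gamma+2\gamma\int_0^\infty dr\,\dot We^{-2\gamma r}.
\ee
The last term in \eqref{Q} is $-\gamma\int dr\,\dot W(e^{2\gamma r}-2+e^{-2\gamma r})$. Using $\sdc=1+W(z_0)$ we find
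\be
Q_\gamma=2\gamma\Big(\sdc-\int_0^{z_0}dz\,W'\sinh2\gamma r\Big).
\ee
Near the horizon $e^{2\gamma r}\sim(z_0-z)^{-\gamma/\lambda}$. In a metallic state the integral therefore tends to $+\infty$ as $\gamma\uparrow\lambda$, and $Q_\gamma$ becomes negative. By (i) this is possible only if $\Gamma<\lambda$.

Together with (ii) and (iii) this proves our main result. \emph{In every metallic state of \eqref{action} the optical conductivity has a pole at $\omega=-i\Gamma$, with positive leading coefficient in powers of $(\Gamma-i\omega)^{-1}$, where}
\be
0<\Gamma<2\pi T,\qquad \int_0^{z_0}dz\,W'\sinh2\Gamma r\le\sdc. \label{bound}
\ee
The current following a pulse of electric field thus cannot decay faster than $e^{-\Gamma t}$, however strongly translations are broken.

We can compare this with the numerical results of \cite{Withers} for massless scalars. At $2\beta=100q$ and $T\simeq0.695\sqrt q$ the longest lived mode reported there has $\omega\simeq-4.36i\sqrt q$, while $2\pi T\simeq4.37\sqrt q$.

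\subsection{The square root model}

More can be said when \eqref{special} holds, since then
\be
Q_\gamma=\int_0^\infty dr\,e^{2\gamma r}\Big(\dot u^2+W\dot v^2+K\Big[(u-v)^2-\frac{\gamma}{\Gamma_0}v^2\Big]\Big).
\ee
Suppose that $\Gamma\ge\Gamma_0$. Then $Q_{\Gamma_0}$ is non-negative and vanishes on $\chi=(0,1)$, so this function must solve \eqref{ing}. It does not when $q\ne0$, and hence $\Gamma<\Gamma_0$.

For a lower bound we evaluate $Q_\Gamma=0$ on the mode. Minimising over $v$ shows that the square bracket is at least $-\Gamma u^2/(\Gamma_0-\Gamma)$, while the Cauchy-Schwarz inequality gives
\be
u(r)^2\le\frac{1-e^{-2\Gamma r}}{2\Gamma}\int_0^\infty dr'\,e^{2\Gamma r'}\dot u^2.
\ee
Dropping the term $W\dot v^2$ we obtain, for every $q\neq0$,
\be
0<\frac\alpha3-\Gamma\le\frac{q^2}{2}\int_0^{z_0}dz\,z^2\big(e^{2\Gamma r}-1\big).
\ee
As $q\to0$ at fixed $\alpha$ and $T$, the right hand side vanishes along any sequence on which $\Gamma$ stays away from $\lambda$. Therefore
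\be
\Gamma<\min\Big(\frac\alpha3,2\pi T\Big),\qquad \lim_{q\to0}\Gamma=\min\Big(\frac\alpha3,2\pi T\Big). \label{sharp}
\ee
In particular the constant $2\pi$ in \eqref{bound} cannot be lowered.

Finally we show that the pole is simple. On the mode define $I_u=e^{2\Gamma r}\dot u$ and $I_v=e^{2\Gamma r}W\dot v$. They are non-negative at the boundary, vanish at the horizon, and satisfy
\be
\dot I_u=e^{2\Gamma r}K(u-v),\qquad \dot I_v=e^{2\Gamma r}K(\kappa v-u),\qquad \kappa=1-\frac{\Gamma}{\Gamma_0}\in(0,1).
\ee
Since $v>0$ their sum is strictly decreasing, and so is positive. If $I_u$ had a negative minimum, then at that point $u=v$ and $I_v>0$. This would give $\ddot I_u=K(I_u-I_v/W)<0$, which is impossible at a minimum. Similarly, at a negative minimum of $I_v$ we would have $\ddot I_v=K(\kappa I_v/W-I_u)<0$. Thus $u$ and $v$ are non-decreasing, and since $W$ is strictly increasing ${\cal N}>0$. By (iii) the square root model has a simple Drude pole of positive weight for all $\alpha$, $q$ and $T$.

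\section{Low temperature behaviour} \label{sec:five}

In this section we let $T\to0$ at fixed $q$, for a general Lagrangian with $W'(z_e)>0$. We use units in which $z_e=1$, and $C$ denotes positive constants independent of $T$.

By \eqref{Feq}, $F/z^3$ depends on $T$ only through an additive constant, and at the extremal horizon $F''=q^2z^2+M>0$. For small $T$ there is therefore a second zero at $z_0+2\delta$, with $z_0=z_e-\delta+O(\delta^2)$. In terms of $s=z_0-z$ we can write
\be
F=s(s+2\delta)\,G,\qquad \lambda=\delta\,G_0,\qquad G_0=G(z_0). \label{throat}
\ee
The function $G$ is uniformly positive and Lipschitz on $[0,z_0]$, and analytic in $(z,\delta)$ near $(z_e,0)$. Integrating $1/F$, and using $1/G=1/G_0+O(s)$, gives
\be
r=\frac1{2\lambda}\log\Big(1+\frac{2\delta}{s}\Big)+\theta,\qquad |\theta|\le C\big(1+|\log(s+\delta)|\big), \label{tort}
\ee
where $\theta$ has a limit at each $z<z_e$ as $T\to0$. Since $z_0$ and $T$ are analytic in $\delta$, we have $\rdc=\rho_0+AT+O(T^2)$ with $A>0$, and
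\be
\epsilon\equiv\left.\frac{\partial\log\rdc}{\partial\log T}\right|_q=\frac{\delta\,W'(z_0)}{\sdc}+O(T^2). \label{eps}
\ee

\subsection{Position of the pole}

We will compute the integral
\be
J=\frac12\int_0^{z_0}dz\,|W'|\big(e^{2\Gamma r}-1\big)
\ee
in two ways. The function $W'$ is positive in a fixed neighbourhood of the horizon, and outside it $\Gamma r=O(T)$. Since $e^{2\Gamma r}-1\le2\sinh2\Gamma r$, the bound \eqref{bound} gives
\be
J\le\sdc+O(T). \label{Jup}
\ee
In particular $\int dz\,|W'|e^{2\Gamma r}\le C$.

To reverse this inequality, we define on the mode
\be
D=u-v,\qquad w=\frac{W}{1+W},\qquad p=\dot u-w\dot D.
\ee
Then $\dot u^2+W\dot v^2=(1+W)p^2+w\dot D^2$, and integration by parts gives
\be
v=\int_0^rdr'\,p-\int_0^rdr'\,\dot wD-(1-w)D. \label{vdec}
\ee
With the norm $\|v\|^2=\int dz\,|W'|e^{2\Gamma r}v^2$, the equation $Q_\Gamma=0$ implies $E_1+E_2\le\Gamma\|v\|^2$, where
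\be
E_1=\int_0^\infty dr\,e^{2\Gamma r}(1+W)p^2,\qquad E_2=\int_0^\infty dr\,e^{2\Gamma r}\big(w\dot D^2+KD^2\big).
\ee

The square of the first term in \eqref{vdec} is at most
\be
E_1\int_0^rdr'\,\frac{e^{-2\Gamma r'}}{1+W}\le E_1\Big(\frac{1-e^{-2\Gamma r}}{2\Gamma\sdc}+C|\log T|\Big),
\ee
because $\int dr\,|W-W(z_0)|\le C\int ds/(s+2\delta)$. Its squared norm is thus at most $E_1\big(J/(\Gamma\sdc)+C|\log T|\big)$.

Next we claim that $\|D\|^2\le CE_2$. Away from the boundary this follows from $|\dot W|\le CK$. Near the boundary, integrating $\dot D$ from an interior point gives $D^2\le Cz^{1-n}E_2$, so $|W'|D^2\le CE_2$. Since $|w'|\le|W'|$, the second term in \eqref{vdec} is bounded pointwise by $C\|D\|$. The last two terms therefore have norm at most $C\sqrt{E_2}$.

Combining these estimates with the Cauchy-Schwarz inequality gives
\be
E_1+E_2\le\Gamma\|v\|^2\le(E_1+E_2)\Big(\frac{J}{\sdc}+C\,\Gamma|\log T|\Big).
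\ee
Together with \eqref{Jup} and $\Gamma<\lambda$, this shows that $J=\sdc+O(T\log T)$.

On the other hand, let $\Gamma=\lambda(1-\eta)$. By \eqref{tort} we may replace $e^{2\Gamma r}$ by $(1+2\delta/s)^{1-\eta}$ in $J$, with an error $O(T\log T)$. The region $s>\delta$ then contributes $O(T\log T)$. For $s<\delta$ we have $(1+2\delta/s)^{1-\eta}=(2\delta/s)^{1-\eta}+O(1)$, and hence
\be
J=\frac{\delta\,W'(z_0)}{\eta}\big(1+O(T)\big)+O(T\log T).
\ee
Comparing the two expressions for $J$ and using \eqref{eps}, we conclude that
\be
\Gamma=2\pi T\left(1-\left.\frac{\partial\log\rdc}{\partial\log T}\right|_q+O(T^2\log T)\right). \label{lowpole}
\ee
Every such metal therefore saturates \eqref{bound} as $T\to0$.

\subsection{Frequency dependence}

Now let $\nu=-i\omega/2\pi T$ lie in a compact subset of the half plane $\Re\nu>-1$. In appendix \ref{app:b} we show that $v$ can be replaced by one in \eqref{bulk}, up to a term linear in the frequency:
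\be
\sigma=\sdc+\int_0^{z_0}dz\,W'\big(e^{2i\omega r}-1\big)+c_1\lambda\nu+o(T), \label{born}
\ee
where $c_1$ is real and independent of $\omega$ and $T$.

By \eqref{tort}, $e^{2i\omega r}=(1+2\delta/s)^{-\nu}\big(1-2\lambda\nu\theta+O(T^2\log^2T)\big)$. Dominated convergence shows that the term involving $\theta$ only shifts $c_1$ by a real constant. The same is true of the contribution of $W'-W'(z_0)=O(s)$. The remaining integral is
\be
\int_0^{z_0}ds\Big[\Big(1+\frac{2\delta}s\Big)^{-\nu}-1\Big]=2\delta\,\nu\Big[\psi(1+\nu)-\psi(2)+\log\frac{2\delta}{z_0}\Big]+O(\delta^2),
\ee
where $\psi$ is the digamma function; this follows on changing variable to $s/(s+2\delta)$ and integrating by parts. Absorbing all real constants into a scale $\Lambda$, we obtain
\be
\frac{\sigma(\omega)}{\sdc}=1-\frac{i\omega\,\epsilon}{\pi T}\left[\psi\Big(1-\frac{i\omega}{2\pi T}\Big)+\log\frac{2\pi T}{\Lambda}\right]+o(T). \label{scaling}
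\ee
For real $\omega$ we have $2\,\Re[\nu\psi(1+\nu)]=1-(\omega/2T)\coth(\omega/2T)$, and $\Lambda$ drops out of the real part:
\be
\Re\rho(\omega)=\rho_0+\frac{A\omega}{2}\coth\frac{\omega}{2T}+o(T). \label{coth}
\ee

The linear resistivity is thus the zero frequency limit of a scaling function of marginal Fermi liquid type \cite{MFL}. For $\omega\gg T$ this function gives terms in $\omega$ and $i\omega\log\omega$, of the form found at zero temperature for $\alpha=0$ in \cite{Davison}, although our error estimate is for bounded $\omega/T$. Digamma functions with the same $AdS_2$ origin appear in the correlators of a probe current in \cite{GRSS}. In SYK lattice models a linear resistivity arises in a similar way, from the leading correction to the conformal solution \cite{GGS}.

\section{Generalised models} \label{sec:six}

Consider now $d\ge3$ boundary dimensions, a dilaton $\Phi$ with Maxwell coupling $\tau(\Phi)>0$, and $N$ independent families of scalars with Lagrangians $\cL_i(\Phi,X)$ and slopes $c_i$. We take a charged, asymptotically AdS background
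\be
ds^2=U(-dt^2+dr^2)+\Omega^2dx\cdot dx
\ee
with an analytic non-degenerate horizon at $r=\infty$. We assume that $M_i=2c_i^2\partial_X\cL_i>0$, and that near the boundary $\tau$ has a positive limit and $M_i\sim r^{-n_i}$ with $0\le n_i\le1$.

The dilaton does not fluctuate in the vector sector. In \eqref{L2} the coefficient of $h^2/2$ becomes $\Omega^{d+1}/U$, each family has its own $V_i$ with mass coefficient $\Omega^{d-1}M_i$, and the Maxwell term acquires a factor $Z_0=\tau\Omega^{d-3}$. Solving each scalar equation as in \eqref{Vb} leads again to \eqref{vec}, with
\be
\begin{gathered}
y=(a,b_1,\dots,b_N),\qquad e=(1,-1,\dots,-1),\qquad Z={\rm diag}(Z_0,W_1,\dots,W_N),\\
W_i=\frac{q^2}{\Omega^{d-1}M_i},\qquad K=\frac{q^2U}{\Omega^{d+1}}.
\end{gathered}
\ee
For the square root model $K=(\alpha/d)\dot W$, so the exact neutral rate of section \ref{sec:three} becomes $\alpha/d$.

The bound generalises as follows. \emph{If the horizon value of $\dot Z/U$ is positive definite on the $N$-dimensional space $e^\perp$, there is a quasinormal mode at $\omega=-i\Gamma$ with $0<\Gamma<2\pi T$.}

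To prove this we use the form $B_\gamma$ of appendix \ref{app:a}. Its construction is unchanged, because \eqref{hardy} still holds and $rK$ is bounded by a multiple of each entry of $Z$ near the boundary. Now $B_0$ is non-negative, and can vanish only on constants with $a=0$ and $e\cdot y=0$. These span $N-1$ dimensions, so the $N$th eigenvalue satisfies $\mu_N(0)>0$. Next take $\chi=\vartheta(r)\,k$, where $k\in e^\perp$ and $\vartheta$ is a smooth function which vanishes near the boundary and equals one for $r\ge1$. Then
\be
Q_\gamma[\chi]=O(1)\,|k|^2-\gamma\int_1^\infty dr\,e^{2\gamma r}\,k\cdot\dot Zk,
\ee
which is negative definite in $k$ for some $\gamma<\lambda$. By \eqref{limit} the same holds for $B_\gamma$ with a large cutoff, so $\mu_N(\gamma)<0$. Hence $\mu_N$ vanishes at an intermediate value, which gives the mode.

This applies in particular to the following cases.
\begin{itemize}
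\item The model of \cite{TW} with independent square root and massless scalars in $d=3$, for all positive couplings. Here $Z_0=1$ and both $W_i$ increase with $z$. We show in appendix \ref{app:b} that \eqref{scaling} and \eqref{coth} also hold in this model.
\item One family without a dilaton, in any dimension. The condition is again $\partial_T\rdc|_q>0$, since $\sdc=Z_0+W$ at the horizon.
\item Dilatonic models in $d=3$ with canonical massless scalars, whenever at the horizon $\Omega$ decreases inwards at a non-zero rate and $\tau$ does not decrease. These include the Gubser-Rocha metal \cite{GR,Gouteraux}.
\end{itemize}

\section{Conclusions} \label{sec:seven}

We have shown that the temperature derivative of the DC resistivity constrains the optical conductivity of homogeneous holographic metals at any strength of momentum relaxation. Its sign guarantees a purely damped pole with $\Gamma<2\pi T$. At low temperature its size fixes the position \eqref{lowpole} of that pole and the scaling function \eqref{coth}. The square root Lagrangian is special within this class because of the identity \eqref{special}, which leads to the closed form \eqref{closed} and to the sharp bound \eqref{sharp}.

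Several questions remain open. We have not excluded oscillating modes which decay more slowly than $\Gamma$, so \eqref{bound} is an upper bound on the slowest decay rate, and its sharpness refers to purely damped modes. With several independent families we have proved that the mode exists, but not that its residue in $\sigma$ is non-zero. The closed form \eqref{closed} holds only to order $q^2$. Finally, our argument uses homogeneity, and it would be interesting to know whether a similar condition at the horizon forces a Planckian pole in holographic lattices.

\appendix

\section{Proof of the variational principle} \label{app:a}

\begin{lemma}
For the models \eqref{action} with $q\neq0$, statements (i), (ii) and (iii) of section \ref{sec:four} hold.
\end{lemma}

\begin{proof}
We first reduce the problem to a finite interval. Let $Y=e^{\gamma r}(1+O(e^{-2\lambda r}))$ be the matrix of ingoing solutions. For $\gamma$ in a compact subset of $\Re\gamma<\lambda$ it is invertible at all sufficiently large $r$, and
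\be
{\cal R}\equiv Z\dot YY^{-1}=\gamma Z+O(e^{-2\lambda r}) \label{Rmat}
\ee
is analytic in $\gamma$. The Wronskian $Y^TZ\dot Y-\dot Y^TZY$ is constant and vanishes at the horizon, so ${\cal R}$ is symmetric. For a large cutoff $\ell$ define the bilinear form
\be
B_\gamma(\varphi,y)=\int_0^\ell dr\,\big(\dot\varphi\cdot Z\dot y+\gamma^2\varphi\cdot Zy+K(e\cdot\varphi)(e\cdot y)\big)-\varphi\cdot{\cal R}y\,\big|_{r=\ell},
\ee
and write $B_\gamma[y]=B_\gamma(y,y)$.

Let ${\cal H}$ be the space of $y$ with $a(0)=0$ and finite norm $\|y\|_{\cal H}^2=\int_0^\ell dr\,(\dot y\cdot Z\dot y+y\cdot Zy)$. Integrating $\dot a$ from the boundary and $\dot b$ from the interior gives
\be
y\cdot Zy\le C\,r\,\|y\|_{\cal H}^2. \label{hardy}
\ee
Since $K\le CW/r$ near the boundary, $B_\gamma$ is a compact perturbation of the inner product on ${\cal H}$, analytic in $\gamma$. Its inverse, and hence $\sigma$, is therefore meromorphic provided it exists at one point. For real $\gamma$ the eigenvalues $\mu_1\le\mu_2\le\cdots$ of $B_\gamma$, relative to $\int dr\,y\cdot Zy$, are continuous \cite{Kato}. A null vector solves \eqref{vec} with $W\dot b\to0$ at the boundary and $Z\dot y={\cal R}y$ at $\ell$. The null vectors are thus exactly the quasinormal modes.

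For admissible $\chi$, integration by parts shows that $B_\gamma[e^{\gamma r}\chi]$ is the integral \eqref{Q} cut off at $\ell$, plus $e^{2\gamma\ell}\chi\cdot(\gamma Z-{\cal R})\chi$. By \eqref{Rmat},
\be
\lim_{\ell\to\infty}B_\gamma[e^{\gamma r}\chi]=Q_\gamma[\chi]. \label{limit}
\ee

(i) At $\gamma=0$, continue $y$ beyond $\ell$ as an ingoing solution. Then $B_0[y]=\int_0^\infty dr\,(\dot y\cdot Z\dot y+K(e\cdot y)^2)$. This vanishes only if $y$ is constant with $a=b$, and so only if $y=0$. Hence $\mu_1(0)>0$ and $\Gamma>0$. For $\gamma<\Gamma$ and all large $\ell$, the eigenvalue $\mu_1$ has no zero on $[0,\gamma]$ and so stays positive. Then \eqref{limit} gives $Q_\gamma\ge0$.

(ii) If $\Gamma<\lambda$, continuity gives $\mu_1(\Gamma)=0$. There is therefore a mode at $\Gamma$, and by \eqref{limit} $Q_\Gamma$ is non-negative and vanishes on it. We now use the standard argument for positivity of a ground state. Replacing $(u,v)$ by $(|u|,|v|)$ does not increase $Q_\Gamma$, so the latter is also a minimiser, and $uv\ge0$. In particular $(|a|,|b|)$ is a smooth solution of \eqref{eom}. At an interior zero of $|a|$, its second derivative $-K|b|$ must be non-negative. Both components and their first derivatives would then vanish, which is impossible. The same argument applies to $b$. So we may take $u,v>0$, and the mode is unique because a combination of two independent modes could be made to have a zero. Finally $\ddot a\le(\Gamma^2+K)a$ and $a(0)=0$, so $j=0$ would force $a=0$ by Gronwall's inequality. Hence $j>0$.

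(iii) For $0<\gamma<\Gamma$ the solution with $a(0)=1$ minimises $B_\gamma$ among functions with this boundary value, and the minimum is $-\dot a(0)=-\gamma\sigma$. Let $y_0$ be a fixed smooth function with $a(0)=1$, and let $y_\Gamma$ be the mode. Integration by parts gives $B_\Gamma(y_0,y_\Gamma)=-j$, so for any $t$
\be
\limsup_{\gamma\uparrow\Gamma}\,(-\gamma\sigma)\le B_\Gamma[y_0+t\,y_\Gamma]=B_\Gamma[y_0]-2tj.
\ee
Letting $t\to\infty$ shows that $\sigma\to+\infty$.

Differentiating \eqref{Rmat} with respect to $\gamma$ and integrating by parts, we find at $\gamma=\Gamma$ that
\be
(\partial_\gamma B_\gamma)[y_\Gamma]=2\Gamma\int_0^\ell dr\,y_\Gamma\cdot Zy_\Gamma-y_\Gamma\cdot(\partial_\gamma{\cal R})y_\Gamma\big|_{r=\ell}\ \longrightarrow\ -{\cal N}
\ee
as $\ell\to\infty$. If ${\cal N}\ne0$, the simple eigenvalue $\mu_1$ therefore has a simple zero for large $\ell$. The singular part of the minimum $-\gamma\sigma$ is then $-j^2/\big((\gamma-\Gamma)(\partial_\gamma B_\gamma)[y_\Gamma]\big)$. This cannot depend on $\ell$, and taking $\ell\to\infty$ gives the stated residue.
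\end{proof}

\section{The low temperature limit} \label{app:b}

\begin{theorem}
Equation \eqref{born} holds as $T\to0$, uniformly for $\nu$ in compact subsets of $\Re\nu>-1$.
\end{theorem}

\begin{proof}
We have $\gamma=-\lambda\nu$. Let $f=(1,1)$ and $\varrho=s/\delta$, and place the cutoff $\ell$ at a large fixed value $\varrho=\varrho_0$. By \eqref{tort}, $\xi\equiv\lambda\ell$ tends to $\frac12\log(1+2/\varrho_0)$, which we can make as small as we wish.

For $0\le\varrho\le\varrho_0$ the equations \eqref{ing} read
\be
\partial_\varrho\big(\varrho(\varrho+2)GZ\partial_\varrho\chi\big)+2\nu G_0Z\partial_\varrho\chi-\lambda\nu Z'\chi=q^2z^2e\,(e\cdot\chi).
\ee
The solutions regular at $\varrho=0$ are analytic in $\delta$ and $\nu$. At $\delta=0$ the functions $G$ and $Z$ are constant, and $q^2z^2\,e\cdot Z^{-1}e=q^2z^2+M=2G_0$. The regular solutions are then the constants in $e^\perp$ and $(1+\nu+\varrho)Z^{-1}e$. It follows that at $\ell$
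\be
{\cal R}=\gamma Z-\lambda w\,\frac{\varrho_0(\varrho_0+2)}{1+\nu+\varrho_0}\,ee^T+O(T^2). \label{Rin}
\ee
The fraction has positive real part.

On $[0,\ell]$ define $E[y]=\int_0^\ell dr\,(\dot{\bar y}\cdot Z\dot y+K|e\cdot y|^2)$. For $y\in{\cal H}$ this controls $a$, and hence $b$, at a fixed interior point. Integrating from that point gives
\be
\bar y\cdot Zy\le C(1+r)E[y]. \label{point}
\ee
From \eqref{Rin} and \eqref{point}, $\Re B_\gamma(\bar y,y)\ge(1-C\xi-o(1))E[y]$, with $C$ independent of $\varrho_0$. Choosing $\varrho_0$ large and then $T$ small makes this at least $E[y]/2$.

By the Lax-Milgram lemma there is thus a unique solution with $a(0)=1$. Write it as $y=e^{\gamma r}f+\lambda g$, with $g\in{\cal H}$. Integrating by parts and using \eqref{Rin} with $e\cdot f=0$, we find for all $\varphi\in{\cal H}$
\be
B_\gamma(\varphi,g)=-\nu\int_0^\ell dr\,e^{\gamma r}\varphi\cdot\dot Zf+O(T)\,|\varphi(\ell)|. \label{weak}
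\ee
Since $r\le C/s$ and $|W'|\le C\sqrt W$, the estimate \eqref{point} gives
\be
|\varphi\cdot Z'f|\le Cs^{-1/2}E[\varphi]^{1/2}. \label{dom}
\ee
The right hand side of \eqref{weak} is therefore bounded by $CE[\varphi]^{1/2}$, and so $E[g]\le C$.

Now let $T\to0$ along a sequence on which $\nu$ converges. Any local weak limit of $g$ has finite energy on the extremal background. It satisfies $E(\varphi,g)=-\nu\int dz\,\varphi\cdot Z'f$ for all $\varphi$ which vanish near the horizon, where $E(\cdot,\cdot)$ is the bilinear form associated with $E$. Such $\varphi$ are dense in the energy norm: a finite energy function is $o(\sqrt r)$, so cutting it off linearly between $r$ and $2r$ changes it by a function of vanishing energy as $r\to\infty$. The limit is therefore unique, and equals $\nu g_0$ with $g_0$ real and independent of $\nu$.

Finally, \eqref{bulk} can be written as
\be
\sigma=1+\int_0^{z_0}dz\,e^{\gamma r}f\cdot Z'y. \label{bulk2}
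\ee
The part $e^{\gamma r}f$ of $y$ gives the first two terms in \eqref{born}. On $r<\ell$ the remainder gives $\lambda\nu\int dz\,f\cdot Z'g_0+o(T)$, by \eqref{dom} and dominated convergence. At $r=\ell$ we have $\chi-f=O(\sqrt T)$ by \eqref{point}, and the form of the regular solutions shows that this holds for all $r>\ell$. Since $\int dz\,|e^{2\gamma r}|=O(T)$ over that region, it contributes $O(T^{3/2})$.
\end{proof}

The argument extends to $N$ independent families of the type \eqref{action}, for compact sets which exclude $\nu=0$. Let $1/W=\sum_i1/W_i$, and take $f=(1,f_1,\dots,f_N)$ with $f_i=W(z_0)/W_i(z_0)$. Then $e\cdot f=0$ and \eqref{bulk2} still holds. In \eqref{born} the function $W$ is replaced by $\sum_if_i^2W_i$, which has the same value and derivative at the horizon, so the result \eqref{scaling} is unchanged.

The only new feature is that $E$ vanishes on the constants $k\in e^\perp$ whose first component is zero. Write $y=k+\tilde y$, where the components $b_i$ of $\tilde y$ agree at a fixed interior point. Then \eqref{point} holds for $\tilde y$, and
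\be
B_\gamma(\bar k,k)=\lambda\big(\nu\,\bar k\cdot Z(z_0)k+O(\xi+T)|k|^2\big),\qquad
|B_\gamma(k,\tilde y)|\le C\sqrt{\xi\lambda}\,|k|\,E[\tilde y]^{1/2}.
\ee
For small $\xi$, the form $B_\gamma$ therefore has a uniformly bounded inverse in the norm $(E[\tilde y]+\lambda|k|^2)^{1/2}$. Our choice of $f$ gives $k\cdot Z(z_0)f=0$, and so $\int_0^\ell dr\,e^{\gamma r}k\cdot\dot Zf=O(T\log T)|k|$. The source in \eqref{weak} is thus bounded in this norm, and the constant part of $g$ is $O(T^{-1/2})$. It drops out of the limiting equation and contributes $O(T^{3/2}\log T)$ to \eqref{bulk2}. The rest of the proof is as before.

\begin{thebibliography}{99}

\bibitem{Vegh} D.~Vegh, \emph{Holography without translational symmetry}, arXiv:1301.0537.

\bibitem{AW} T.~Andrade and B.~Withers, \emph{A simple holographic model of momentum relaxation}, arXiv:1311.5157.

\bibitem{BT} M.~Blake and D.~Tong, \emph{Universal resistivity from holographic massive gravity}, arXiv:1308.4970.

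\bibitem{DG} A.~Donos and J.~P.~Gauntlett, \emph{Thermoelectric DC conductivities from black hole horizons}, arXiv:1406.4742.

\bibitem{BP} M.~Baggioli and O.~Pujol\`as, \emph{Electron-phonon interactions, metal-insulator transitions, and holographic massive gravity}, arXiv:1411.1003.

\bibitem{review} M.~Baggioli, K.-Y.~Kim, L.~Li and W.-J.~Li, \emph{Holographic axion model: a simple gravitational tool for quantum matter}, arXiv:2101.01892.

\bibitem{TW} M.~Taylor and W.~Woodhead, \emph{Inhomogeneity simplified}, arXiv:1406.4870.

\bibitem{Davison} R.~A.~Davison, \emph{Momentum relaxation in holographic massive gravity}, arXiv:1306.5792.

\bibitem{Lucas} A.~Lucas, \emph{Conductivity of a strange metal: from holography to memory functions}, arXiv:1501.05656.

\bibitem{DaG2} R.~A.~Davison and B.~Gout\'eraux, \emph{Dissecting holographic conductivities}, arXiv:1505.05092.

\bibitem{Blake} M.~Blake, \emph{Momentum relaxation from the fluid/gravity correspondence}, arXiv:1505.06992.

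\bibitem{DaG1} R.~A.~Davison and B.~Gout\'eraux, \emph{Momentum dissipation and effective theories of coherent and incoherent transport}, arXiv:1411.1062.

\bibitem{RZ} J.~Ren and W.~Zheng, \emph{Analytic AC conductivities from holography}, arXiv:2109.07481.

\bibitem{AGW} T.~Andrade, S.~A.~Gentle and B.~Withers, \emph{Drude in D major}, arXiv:1512.06263.

\bibitem{Withers} B.~Withers, \emph{Nonlinear conductivity and the ringdown of currents in metallic holography}, arXiv:1606.03457.

\bibitem{QMD} M.~Qi, A.~Milekhin and L.~Delacr\'etaz, \emph{Planckian bound on the local equilibration time}, arXiv:2602.17638.

\bibitem{Hod} S.~Hod, \emph{Universal bound on dynamical relaxation times and black-hole quasinormal ringing}, arXiv:gr-qc/0611004.

\bibitem{GHK} D.~R.~Gulotta, C.~P.~Herzog and M.~Kaminski, \emph{Sum rules from an extra dimension}, arXiv:1010.4806.

\bibitem{HH} G.~T.~Horowitz and V.~E.~Hubeny, \emph{Quasinormal modes of AdS black holes and the approach to thermal equilibrium}, arXiv:hep-th/9909056.

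\bibitem{MFL} C.~M.~Varma, P.~B.~Littlewood, S.~Schmitt-Rink, E.~Abrahams and A.~E.~Ruckenstein, \emph{Phenomenology of the normal state of Cu-O high-temperature superconductors}, Phys.\ Rev.\ Lett.\ {\bf 63} (1989) 1996.

\bibitem{GRSS} B.~Gout\'eraux, D.~M.~Ramirez, M.~Sanchez-Garitaonandia and C.~Supiot, \emph{Near-extremal holographic charge correlators}, arXiv:2506.11974.

\bibitem{GGS} H.~Guo, Y.~Gu and S.~Sachdev, \emph{Linear in temperature resistivity in the limit of zero temperature from the time reparameterization soft mode}, arXiv:2004.05182.

\bibitem{GR} S.~S.~Gubser and F.~D.~Rocha, \emph{Peculiar properties of a charged dilatonic black hole in $AdS_5$}, arXiv:0911.2898.

\bibitem{Gouteraux} B.~Gout\'eraux, \emph{Charge transport in holography with momentum dissipation}, arXiv:1401.5436.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer (1966), chapter VII.

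\end{thebibliography}

\end{document}
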